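\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomological expansion by duality]{Cohomological expansion of
uniformly quasiregular mappings by Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kangasniemi and Pankka proved that a uniformly quasiregular self-map $f$ of a
closed, connected, oriented Riemannian $n$-manifold acts on the $k$-th real
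cohomology by a complex diagonalizable operator whose eigenvalues have modulus
$(\deg f)^{k/n}$. We give a short proof of this theorem. Mollification and
H\"older's inequality bound the positive powers of the normalized operator, and
Poincar\'e duality bounds the negative ones. The proof needs no Sobolev
cohomology, no push-forward, and no result from the theory of quasiregular
mappings.
\end{abstract}

\subjclass[2020]{Primary 30C65; Secondary 58A12, 46E35}
\keywords{Uniformly quasiregular mappings, cohomology, Poincar\'e duality}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension
$n\ge 2$, and let $K\ge 1$. One calls a continuous map $f\colon M\to M$ of
Sobolev class $W^{1,n}$ \emph{$K$-quasiregular} when the operator norm and the
determinant of its weak differential are related by
\begin{equation}\label{eq:qr}
	\abs{Df}^n \le K J_f \quad \text{almost everywhere}.
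\end{equation}
If one constant $K$ serves for all the iterates $f^m$, $m\ge 1$, then $f$ is
\emph{uniformly quasiregular}.

The purpose of this note is to give an elementary proof of the following theorem
of Kangasniemi and Pankka \cite[Theorem 1.1]{KP}. Cohomology is singular
cohomology, and we use the convention $0^0=1$ so that constant maps are included.

\begin{thm}\label{thm:main}
	Suppose that $f$ is a uniformly quasiregular self-map of a closed, connected,
	oriented Riemannian manifold $M$ of dimension $n\ge 2$. For every
	$0\le k\le n$, the operator $f^*\colon H^k(M;\R)\to H^k(M;\R)$ is
	diagonalizable over $\C$, and each of its complex eigenvalues $\lambda$
	satisfies $\abs{\lambda}=(\deg f)^{k/n}$.
\end{thm}

The proof in \cite{KP} overcomes two difficulties. The first is that $f$ pulls
smooth forms back to forms which are not smooth. This leads to a conformal
Sobolev--de~Rham complex, whose cohomology is identified with $H^*(M;\R)$ by
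sheaf theory. The second is that $f^*$ has to be estimated from below. This is
done with a push-forward of Sobolev forms, built from the local inverses of $f$.
Kangasniemi \cite{K} later studied the eigenvalues and eigenvectors through an
invariant conformal structure, again on the basis of these two constructions.

Neither construction is needed for Theorem \ref{thm:main}. A cohomology class is
determined by its products with the classes of complementary degree. These
products are numbers, and we compute them by approximating $f$ with smooth maps.
The lower bound in degree $k$ is then the upper bound in degree $n-k$. In
particular, we do not use the discreteness and openness of quasiregular maps,
their higher integrability, or their change of variables formula.

\subsection*{Related work}

The individual ingredients are classical. Smoothing a Sobolev map and retracting
it to the target is the method of Schoen and Uhlenbeck \cite{SU}; for the
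resulting integral formula for the degree, see Brezis and Nirenberg \cite{BN}.
Bounding the action on cohomology by the size of the differential goes back at
least to Gromov \cite{G}. For comparisons of this action with the degree of
Lipschitz maps see \cite{BGM,LSW}, and for an energy estimate for smooth maps
similar to Theorem \ref{thm:bound} below see Cao \cite[Proposition 2.1]{C}.
Prywes \cite{P} combines Poincar\'e duality with quasiregular pull-backs to bound
Betti numbers.

The use of duality to turn an upper bound for eigenvalues into an equality is
familiar from the Weil conjectures \cite{D}. Indeed, Theorem \ref{thm:main} is
analogous to Serre's theorem \cite{S} on polarized endomorphisms of K\"ahler
manifolds, and in the algebraic setting Hu and Truong \cite{HT} derive
semisimplicity from norm bounds. Finally, the idea of applying one estimate to all
iterates and the concluding Jordan block argument are taken from \cite{KP}. What
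is new here, as far as we know, is that these ingredients suffice to prove
Theorem \ref{thm:main}. We do not recover the auxiliary results of \cite{KP},
which have other applications.

\subsection*{Outline of the proof of Theorem \ref{thm:main}}

For $a\in H^k(M;\R)$ and $b\in H^{n-k}(M;\R)$, let $\pair{a}{b}$ be the value of
the cup product $a\smile b$ on the fundamental class of $M$. All the analysis in
the proof goes into the following one-sided estimate, which we prove in Section
\ref{sect:bound}.

\begin{thm}\label{thm:bound}
	Let $0\le k\le n$, $a\in H^k(M;\R)$, and $b\in H^{n-k}(M;\R)$. There is a
	constant $C(a,b)$, depending only on $M$, $a$, and $b$, such that every
	$K$-quasiregular map $g\colon M\to M$ satisfies $\deg g\ge 0$ and
	\[
		\abs{\pair{g^*a}{b}} \le C(a,b)\,(K\deg g)^{k/n}.
	\]
\end{thm}

In Section \ref{sect:spectrum} we apply this to $g=f^m$ in degrees $k$ and $n-k$.
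The outcome is that the powers of $(\deg f)^{-k/n}f^*$ on $H^k(M;\R)$, both
positive and negative, are bounded. Theorem \ref{thm:main} follows by linear
algebra.

\section{Preliminaries}

\subsection{Cohomology}

We write $H^k=H^k(M;\R)$ and use the following textbook facts; see
\cite[Chapter 3]{H} and \cite[Chapter 5]{W}.

By Poincar\'e duality, the spaces $H^k$ are finite dimensional and the pairing
$\pair{\cdot}{\cdot}\colon H^k\times H^{n-k}\to\R$ is non-degenerate. It is
symmetric up to sign. A continuous map $g\colon M\to M$ induces a ring
homomorphism $g^*$ which depends only on the homotopy class of $g$. Since $g$
multiplies the fundamental class by $\deg g$, we have
\begin{equation}\label{eq:deg}
	\pair{g^*a}{g^*b}=(\deg g)\pair{a}{b}.
\end{equation}

By de~Rham's theorem, every class in $H^k$ is the class $[\alpha]$ of a smooth
closed $k$-form $\alpha$. If $\beta$ is a smooth closed $(n-k)$-form and
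$h\colon M\to M$ is a \emph{smooth} map, then
\begin{equation}\label{eq:smooth}
	\pair{h^*[\alpha]}{[\beta]}=\int_M h^*\alpha\wedge\beta.
\end{equation}

\subsection{Sobolev mappings}

As in \cite{KP}, we fix a smooth isometric embedding $M\subset\R^N$. A map
$g\colon M\to M$ is in $W^{1,n}(M,M)$ if its coordinate functions
$g^1,\dots,g^N$ are in $W^{1,n}(M)$. At almost every point $x$, its weak
differential $Dg(x)$ maps $T_xM$ into $T_{g(x)}M$. For a smooth $k$-form $\alpha$
on $M$, the measurable form $g^*\alpha$ is defined pointwise by
$(g^*\alpha)_x=\alpha_{g(x)}\circ\wedge^k Dg(x)$. In particular,
$g^*\vol_M=J_g\vol_M$, where $\vol_M$ is the volume form. In contrast,
$g^*[\alpha]$ always denotes the pull-back in singular cohomology.

We measure forms with the norm induced by the Riemannian metric. The operator
norm of $\wedge^k Dg$ is at most $\abs{Dg}^k$, and
$\abs{\xi\wedge\eta}\le\abs{\xi}\abs{\eta}$ for forms of complementary degrees.
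Hence, for a smooth $(n-k)$-form $\beta$,
\begin{equation}\label{eq:pointwise}
	\abs{g^*\alpha\wedge\beta}
	\le \norm{\alpha}_\infty\norm{\beta}_\infty\abs{Dg}^k
	\quad\text{almost everywhere}.
\end{equation}

\section{Upper bound for the pull-back}\label{sect:bound}

In this section we prove Theorem \ref{thm:bound}. The first step is to extend
\eqref{eq:smooth} to continuous Sobolev maps.

\begin{lemma}\label{lem:formula}
	Let $g\in W^{1,n}(M,M)$ be continuous, and let $\alpha$ and $\beta$ be smooth
	closed forms on $M$ of degrees $k$ and $n-k$. Then
	\[
		\pair{g^*[\alpha]}{[\beta]}=\int_M g^*\alpha\wedge\beta.
	\]
\end{lemma}

\begin{proof}
	Let $\pi\colon U\to M$ be the smooth retraction of a tubular neighborhood
	$U\subset\R^N$ of $M$. Choose $\delta>0$ so that $U$ contains the compact set
	$E=\{y\in\R^N:\dist(y,M)\le\delta\}$.

	Split the $\R^N$-valued function $g$ by a finite smooth partition of unity,
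	mollify each piece in a chart, and add up the results. This gives smooth maps
	$u_j\colon M\to\R^N$ which converge to $g$ in $W^{1,n}$ and, since $g$ is
	continuous, also uniformly. We may assume that $\abs{u_j-g}\le\delta$ for all
	$j$. Then $\pi\circ((1-t)g+tu_j)$, $0\le t\le 1$, is a homotopy from $g$ to
	the smooth map $\pi\circ u_j$. Thus \eqref{eq:smooth} gives
	\begin{equation}\label{eq:approx}
		\pair{g^*[\alpha]}{[\beta]}=\int_M u_j^*(\pi^*\alpha)\wedge\beta
		\quad\text{for every } j.
	\end{equation}

	Write $\pi^*\alpha=\sum_I \varphi_I\,dy^{i_1}\wedge\dots\wedge dy^{i_k}$ with
	$\varphi_I\in C^\infty(U)$, so that
	\[
		u_j^*(\pi^*\alpha)
		=\sum_I(\varphi_I\circ u_j)\,du_j^{i_1}\wedge\dots\wedge du_j^{i_k}.
	\]
	Here $\varphi_I\circ u_j\to\varphi_I\circ g$ uniformly, because $\varphi_I$ is
	uniformly continuous on $E$, and $du_j^i\to dg^i$ in $L^n$. Each term contains
	$k\le n$ differentials, so H\"older's inequality shows that
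	$u_j^*(\pi^*\alpha)\to g^*(\pi^*\alpha)$ in $L^1$. The limit equals
	$g^*\alpha$, since $Dg$ takes values in $TM$ and $\pi^*\alpha$ restricts to
	$\alpha$ on $M$. Now let $j\to\infty$ in \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
	Let $V$ be the volume of $M$. By Lemma \ref{lem:formula} for $\alpha=\vol_M$
	and $\beta=1$, together with $g^*[1]=[1]$ and \eqref{eq:deg}, we have
	$\int_M J_g\vol_M=V\deg g$. Hence \eqref{eq:qr} yields
	\begin{equation}\label{eq:energy}
		\int_M\abs{Dg}^n\vol_M\le VK\deg g,
	\end{equation}
	and in particular $\deg g\ge 0$.

	Now fix smooth closed forms $\alpha$ and $\beta$ representing $a$ and $b$. By
	Lemma \ref{lem:formula}, \eqref{eq:pointwise}, H\"older's inequality, and
	\eqref{eq:energy},
	\[
		\abs{\pair{g^*a}{b}}
		\le \norm{\alpha}_\infty\norm{\beta}_\infty\int_M\abs{Dg}^k\vol_M
		\le \norm{\alpha}_\infty\norm{\beta}_\infty V\,(K\deg g)^{k/n}.
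		\qedhere
	\]
\end{proof}

\section{Duality and the spectrum}\label{sect:spectrum}

It remains to deduce the main theorem from Theorem \ref{thm:bound}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Choose $K$ so that every iterate of $f$ is $K$-quasiregular, and put
	$d=\deg f\ge 0$. If $d=0$, then Theorem \ref{thm:bound} and the non-degeneracy
	of the pairing give $f^*=0$ on $H^k$ for $k\ge 1$, while $f^*$ is the identity
	on $H^0$. So we may assume that $d>0$. Define
	\[
		T=d^{-k/n}f^*\colon H^k\to H^k,
		\qquad
		S=d^{-(n-k)/n}f^*\colon H^{n-k}\to H^{n-k}.
	\]
	By \eqref{eq:deg}, $\pair{Ta}{Sb}=\pair{a}{b}$ for all $a\in H^k$ and
	$b\in H^{n-k}$. Hence $T$ is injective, and therefore invertible, and
	$\pair{T^{-m}a}{b}=\pair{a}{S^mb}$ for $m\ge 1$. Since $(f^m)^*=(f^*)^m$ and
	$\deg f^m=d^m$, Theorem \ref{thm:bound} for $g=f^m$ gives
	\begin{align*}
		\abs{\pair{T^ma}{b}}&\le C(a,b)\,K^{k/n},\\
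		\abs{\pair{T^{-m}a}{b}}=\abs{\pair{S^mb}{a}}&\le C(b,a)\,K^{(n-k)/n}
	\end{align*}
	for all $m\ge 1$. Every linear functional on the finite dimensional space
	$H^k$ has the form $\pair{\cdot}{b}$, so each orbit $(T^ma)_{m\in\Z}$ is
	bounded. Taking real and imaginary parts, we see that the same is true in
	$H^k\otimes\C$.

	If $Tv=\lambda v$ with $v\ne 0$, then $(\lambda^mv)_{m\in\Z}$ is bounded, and
	so $\abs{\lambda}=1$. If $T$ had a Jordan block of size at least two, there
	would be vectors $v\ne 0$ and $w$ with $Tv=\lambda v$ and $Tw=\lambda w+v$.
	The orbit $T^mw=\lambda^mw+m\lambda^{m-1}v$ would then be unbounded. Thus $T$
	is diagonalizable over $\C$ with eigenvalues of modulus one, which is the
	claim for $f^*=d^{k/n}T$.
\end{proof}

\begin{rem}
	The distortion inequality was used only to obtain \eqref{eq:energy}. The same
	proof therefore gives the conclusion of Theorem \ref{thm:main} for every
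	continuous map $f\colon M\to M$ of degree $d>0$ whose iterates $f^m$ are
	homotopic to continuous maps $g_m\in W^{1,n}(M,M)$ with
	\[
		\sup_{m\ge 1}\, d^{-m}\int_M\abs{Dg_m}^n\vol_M<\infty.
	\]
\end{rem}

\end{document}
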